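\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{On the volume of balanced and Gauduchon metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\maketitle

\noindent\emph{Abstract}: In a balanced class on a compact K\"ahler manifold, and in a Gauduchon class on any compact complex manifold, the volume form of a metric can be prescribed up to a constant factor. The class does not fix this factor. We determine exactly which factors occur in dimension at least three, in terms of the absolutely continuous parts of closed positive $(1,1)$-currents. On a K\"ahler manifold their supremum is the movable volume of Xiao and Lehmann--Xiao, and metrics of almost maximal volume converge to a singular Calabi--Yau metric. As an application, the Ricci-flat K\"ahler metrics on all bimeromorphic Calabi--Yau models of a Calabi--Yau manifold $X$ are limits of Chern--Ricci-flat balanced metrics on $X$.

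\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq3$. A Hermitian metric $\omega$ is \emph{balanced} if $d\omega^{n-1}=0$, and \emph{Gauduchon} if $\ddb\omega^{n-1}=0$. In the first case $\omega^{n-1}$ has a Bott--Chern class, called a balanced class. In the second it has an Aeppli class, called a Gauduchon class.

Fix a class $\gamma$ of either kind, and a smooth volume form $\mu>0$ with $\int_X\mu=1$. The Calabi--Yau equation in this setting is
$$\omega^{n-1}\in\gamma,\qquad \omega^n=c\,\mu.\eqno(\star)_c$$
For balanced classes it is the form-type Calabi--Yau equation of Fu, Wang and Wu [FWW10]. It has a solution for \emph{some} $c>0$ when $\gamma$ is balanced and $X$ is K\"ahler, by Tosatti and Weinkove [TW17]. The same holds for every Gauduchon class, by Sz\'ekelyhidi, Tosatti and Weinkove [STW17].

The constant $c=\int_X\omega^n$ is not a cohomological quantity, and these theorems do not say what it can be. The problem was first studied in [FWW10], on Calabi--Yau manifolds and for $\gamma=a^{n-1}$ with $a$ a K\"ahler class. There it is shown that $c\leq a^n$ is necessary, and that on a torus every such $c$ occurs. Fu and Xiao [FX14] extended the obstruction to classes $a$ on the boundary of the K\"ahler cone of a projective Calabi--Yau manifold. This leaves open whether the obstruction is sharp, and what should replace it for a general $\gamma$. We settle both points.

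Write $T=T_{ac}+T_{sg}$ for the Lebesgue decomposition of a positive $(1,1)$-current, and set
$$I_\mu(T):=\int_X\Big(\frac{T_{ac}^n}{\mu}\Big)^{1/n}\mu,\qquad
\Lambda_\mu(\gamma):=\inf_T\Big(\frac{T\cdot\gamma}{I_\mu(T)}\Big)^{\frac n{n-1}}.$$
The infimum is over closed positive $(1,1)$-currents with $I_\mu(T)>0$, and is $+\infty$ if there are none. Let us say that $\gamma$ is a \emph{K\"ahler power} if it contains $\omega^{n-1}$ for a K\"ahler metric $\omega$.

\begin{theo}\label{A}
Let $\gamma$ be a Gauduchon class on a compact complex manifold of dimension $n\geq3$.

\noindent $(i)$ Equation $(\star)_c$ has a smooth solution for $0<c<\Lambda_\mu(\gamma)$, and none for $c>\Lambda_\mu(\gamma)$.

\noindent $(ii)$ It has a solution for $c=\Lambda_\mu(\gamma)$ if and only if $\gamma$ is a K\"ahler power. That solution is then unique and K\"ahler.
\end{theo}

Suppose now that $X$ is in the Fujiki class $\mathcal C$, that is, bimeromorphic to a compact K\"ahler manifold. The volume $\vol(a)$ of a real $(1,1)$-class is the supremum of $\int_XT_{ac}^n$ over closed positive $T\in a$, and is zero if there is no such $T$ [Bou02]. Xiao [Xia17] and Lehmann--Xiao [LX19] studied its polar transform
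$$\M(\gamma):=\inf_{\vol(a)>0}\Big(\frac{a\cdot\gamma}{\vol(a)^{1/n}}\Big)^{\frac n{n-1}}.$$
We will see that $\Lambda_\mu(\gamma)=\M(\gamma)$ for every $\mu$. A balanced class contains far fewer forms than the corresponding Aeppli class, but on a K\"ahler manifold the same constants occur.

\begin{theo}\label{B}
Let $\gamma$ be a balanced class on a compact K\"ahler manifold of dimension $n\geq3$. Then $(\star)_c$ has a smooth balanced solution if and only if either $0<c<\M(\gamma)$, or $c=\M(\gamma)$ and $\gamma$ is a K\"ahler power. In particular
$$\M(\gamma)=\sup\Big\{\int_X\omega^n\ :\ \omega\mbox{ balanced},\ \omega^{n-1}\in\gamma\Big\}.$$
If $\gamma=a^{n-1}$ with $a$ nef, then $\M(\gamma)=a^n$.
\end{theo}

Even when the supremum is not attained, the solutions have a limit as $c$ approaches it.

\begin{theo}\label{C}
Let $\gamma$ be a Gauduchon or balanced class on a manifold in the class $\mathcal C$. There is a closed positive $(1,1)$-current $T$ with
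$$T\cdot\gamma=\vol(\{T\})=\M(\gamma),\qquad T_{ac}^n=\M(\gamma)\,\mu\quad\mbox{a.e.}$$
Every sequence of solutions $\omega_j$ of $(\star)_{c_j}$ with $c_j\to\M(\gamma)$ converges in measure to $T_{ac}$.
\end{theo}

The proof has three ingredients. We obtain metrics of almost maximal volume by Hahn--Banach duality, in the tradition of [Mic82] and [Lam99]. A separation argument under a determinant constraint, applied to currents rather than to metrics, appears in [Tos26]. We obtain metrics of small volume by adding rapid oscillations, a local counterpart of the torus examples of [FWW10]. The existence theorem of [TW17] and [STW17] then gives all the values in between.

In the balanced case the dual objects are currents which are only $\partial\db$-closed. To compare them with closed currents we use the transcendental Morse inequality of Tosatti's preprint [Tos26], proved earlier for projective manifolds by Witt Nystr\"om [WN19]. Theorems \ref{A} and \ref{C} do not depend on it. For balanced classes on non-K\"ahler manifolds we prove only a weaker statement, given in Section \ref{nonK}.

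\section{Preliminary tools.}

\subsection{The determinant of a current}

Every positive definite $(n-1,n-1)$-form $\Omega$ equals $\omega^{n-1}$ for a unique Hermitian metric $\omega$ [Mic82]. For such a form, and for a semipositive $(1,1)$-form $\tau$, we put
$$D(\Omega):=(\omega^n/\mu)^{\frac{n-1}n},\qquad \delta(\tau):=(\tau^n/\mu)^{\frac1n}.$$
Both are homogeneous of degree one. The arithmetic--geometric mean inequality for the eigenvalues of $\tau$ with respect to $\omega$ reads
\begin{equation}\label{AG}
\tau\wedge\Omega\geq\delta(\tau)\,D(\Omega)\,\mu,
\end{equation}
with equality exactly when $\tau$ is proportional to $\omega$. Thus $D(\Omega)$ is pointwise the minimum of $\tau\wedge\Omega/\mu$ over $\delta(\tau)=1$. In particular $D$ is concave and nondecreasing.

We need the following theorem of De Philippis and Rindler [DR16].

\begin{theo}\label{DR}
Let $\mathcal A$ be a linear differential operator with constant coefficients, and let $\nu$ be a vector-valued Radon measure on an open subset of $\R^N$ with $\mathcal A\nu=0$. At almost every point for the singular part of $|\nu|$, the vector $d\nu/d|\nu|$ lies in the kernel of the principal symbol of $\mathcal A$ at some real covector $\xi\neq0$.
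\end{theo}

It allows us to discard the singular part in a duality formula of the kind considered by Goffman and Serrin [GS64].

\begin{lem}\label{inf}
Let $T$ be a positive $(1,1)$-current with $\ddb T=0$. Then
$$I_\mu(T)=\inf\Big\{\int_XT\wedge g^{n-1}\ :\ g\mbox{ a smooth Hermitian metric},\ g^n=\mu\Big\}.$$
In particular $I_\mu$ is weakly upper semicontinuous on the cone of such currents.
\end{lem}

\pf The inequality $\leq$ follows from (\ref{AG}) and $T\geq T_{ac}$.

For the converse, fix a metric $\omega_0$ and put $\sigma:=\mu+T\wedge\omega_0^{n-1}$. There is a bounded Borel semipositive $(1,1)$-form $\tau$ such that
$$\int_XT\wedge\Omega=\int_X\frac{\tau\wedge\Omega}{\mu}\,d\sigma$$
for all continuous $\Omega$. If $\sigma=\rho\mu+\sigma_{sg}$ is the Lebesgue decomposition, then $T_{ac}=\rho\tau$.

In holomorphic coordinates $\ddb$ has constant coefficients, and its symbol is a nonzero multiple of $\tau\mapsto i\xi^{1,0}\wedge\xi^{0,1}\wedge\tau$. This never vanishes when $\xi\neq0$ and $\tau$ is positive definite. By Theorem \ref{DR} we therefore have $\delta(\tau)=0$ almost everywhere for $\sigma_{sg}$. Hence $\int_X\delta(\tau)\,d\sigma=I_\mu(T)$.

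For $\ep>0$ let $\tau_\ep:=\tau+\ep\omega_0$. This Borel form lies between two positive multiples of $\omega_0$. It is thus the $\sigma$-almost everywhere limit of smooth metrics $h_k$ satisfying uniform bounds of the same kind. The metrics $g_k:=h_k/\delta(h_k)$ have volume form $\mu$, and dominated convergence gives
$$\lim_k\int_XT\wedge g_k^{n-1}
=\int_X\frac{\tau\wedge\tau_\ep^{n-1}}{\delta(\tau_\ep)^{n-1}\mu}\,d\sigma
\leq\int_X\delta(\tau_\ep)\,d\sigma.$$
The right-hand side tends to $I_\mu(T)$ as $\ep\to0$. Finally, an infimum of weakly continuous functions is upper semicontinuous.\fin

\subsection{Existence up to a constant.}

Fix a Gauduchon metric $\alpha$, which exists by [Gau77]. When $X$ is K\"ahler we take $\alpha$ K\"ahler. For a smooth real function $u$ put
$$P(u):=\ddb u\wedge\alpha^{n-2}+\operatorname{Re}\big(i\partial u\wedge\db\alpha^{n-2}\big).$$
We have $P(u)=\partial\beta+\db\,\overline\beta$ with $\beta=\frac i2\db u\wedge\alpha^{n-2}$, so adding $P(u)$ preserves Aeppli classes. If $\alpha$ is K\"ahler, then $P(u)=\ddb(u\alpha^{n-2})$, and Bott--Chern classes are preserved too.

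\begin{theo}[{[TW17], [STW17]}]\label{STW}
Let $\Omega$ be a smooth positive definite $(n-1,n-1)$-form. There are a smooth real function $u$ and a unique constant $c(\Omega)>0$ such that $\Omega+P(u)=\omega^{n-1}$ for a Hermitian metric $\omega$ with $\omega^n=c(\Omega)\mu$.
\end{theo}

\begin{lem}\label{max}
Suppose that $\Omega+P(v)=\eta^{n-1}$ for a Hermitian metric $\eta$. Then
$$\min_X\ \eta^n/\mu\ \leq\ c(\Omega)\ \leq\ \max_X\ \eta^n/\mu.$$
Moreover $c(\Omega)$ depends continuously on $\Omega$ for the uniform norm.
\end{lem}

\pf Let $u$ and $\omega$ be as in Theorem \ref{STW}. At a maximum point of $u-v$ we have $d(u-v)=0$ and $\ddb(u-v)\leq0$. So $P(u-v)\leq0$ at this point, and $\omega^n\leq\eta^n$ there. This gives the upper bound, and a minimum point gives the lower bound.

If $\Omega_k\to\Omega$ uniformly, then $\Omega_k+P(u)$ is positive definite for large $k$, and the associated volume forms tend uniformly to $c(\Omega)\mu$. The two bounds show that $c(\Omega_k)\to c(\Omega)$.\fin

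\subsection{Volumes of $(1,1)$-classes.}

We collect the facts about volumes that will be used.

\begin{theo}\label{vol}
Let $Y$ be a compact K\"ahler manifold of dimension $n$, and let $a$ be a pseudoeffective $(1,1)$-class on $Y$.

\noindent $(i)$ The volume of $a$ is finite, and equals $a^n$ if $a$ is nef.

\noindent $(ii)$ For every smooth volume form $\nu>0$ of mass one, there is a closed positive $T\in a$ with $T_{ac}^n=\vol(a)\nu$ a.e.

\noindent $(iii)$ If $\vol(a)>0$ and $\ep>0$, there are a modification $\pi:Y'\to Y$, a K\"ahler class $\kappa$ and an effective real divisor $E$ on $Y'$ such that $\pi^*a=\kappa+\{E\}$ and $\vol(a)-\ep\leq\kappa^n\leq\vol(a)$.

\noindent $(iv)$ If $a$ and $b$ are nef, then $\vol(a-b)\geq a^n-n\,a^{n-1}\cdot b$.
\end{theo}

Statements $(i)$--$(iii)$ are due to Boucksom [Bou02]. There $(ii)$ is stated for the volume form of a K\"ahler metric, which is no restriction by Yau's theorem [Yau78]. Statement $(iv)$ is Theorem 1.1 of [Tos26].

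\section{Volume in a Gauduchon class}

\subsection{Metrics of large volume}

In this subsection and the next, $\gamma$ may be of either kind. Its smooth real representatives form an affine space $\Omega_0+\Ec$ with $\Omega_0>0$. Here $\Ec$ consists of the forms $\partial\beta+\db\,\overline\beta$ in the Gauduchon case, and of the real forms $\ddb\psi$ in the balanced case.

Let $\Pc$ be the cone of positive $(1,1)$-currents which vanish on $\Ec$. These are the closed positive currents in the Gauduchon case, and the $\partial\db$-closed positive currents in the balanced case. For a nonzero $T\in\Pc$ we have $T\cdot\gamma=\int_XT\wedge\Omega_0>0$. Put
\begin{equation}\label{L}
L:=\inf_{T\in\Pc,\ I_\mu(T)>0}\Big(\frac{T\cdot\gamma}{I_\mu(T)}\Big)^{\frac n{n-1}},
\end{equation}
so that $L=\Lambda_\mu(\gamma)$ in the Gauduchon case.

\begin{prop}\label{dual}
If $\omega^{n-1}\in\gamma$ and $\omega^n\geq c\mu$ with $c>0$, then $c\leq L$. Conversely, for $0<c<L$ there is a metric $\omega$ with $\omega^{n-1}\in\gamma$ and $\omega^n>c\mu$ everywhere.
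\end{prop}

\pf Under the first assumption, (\ref{AG}) gives for each $T\in\Pc$
\begin{equation}\label{chain}
T\cdot\gamma=\int_XT\wedge\omega^{n-1}\geq\int_XT_{ac}\wedge\omega^{n-1}\geq c^{\frac{n-1}n}I_\mu(T).
\end{equation}
Hence $c\leq L$. In particular $L>0$.

For the converse, give the space of smooth real $(n-1,n-1)$-forms the uniform norm. The set
$$K:=\{\Omega>0\ :\ D(\Omega)>c^{\frac{n-1}n}\mbox{ everywhere}\}$$
is nonempty, open and convex. Suppose that it does not meet $\Omega_0+\Ec$. By the Hahn--Banach theorem there is a nonzero real $(1,1)$-current $T$ of order zero such that
$$\int_XT\wedge(\Omega_0+\Psi)\leq\int_XT\wedge\Omega\qquad\mbox{for all }\Psi\in\Ec,\ \Omega\in K.$$
Since $\Ec$ is a vector space, $T$ vanishes on it. Since $K$ is stable under addition of semipositive forms, $T$ is positive. So $T\in\Pc$. Taking the infimum over $K$ and using Lemma \ref{inf}, we get
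$$0<T\cdot\gamma\leq c^{\frac{n-1}n}I_\mu(T).$$
This means that $L\leq c$, contrary to the assumption.\fin

\subsection{Metrics of small volume.}

The hypothesis $n\geq3$ enters through the next lemma.

\begin{lem}\label{wave}
Let $\omega$ be a Hermitian metric, and let $\chi$ be a smooth function with compact support in a coordinate chart and with $0\leq\chi<1$. For large $\lambda$ there are smooth real $(n-2,n-2)$-forms $\psi_\lambda$ and Hermitian metrics $\omega_\lambda$ such that
$$\omega_\lambda^{n-1}=\omega^{n-1}+\ddb\psi_\lambda,\qquad
\frac{\omega_\lambda^n}{\omega^n}\longrightarrow(1-\chi^2)^{\frac1{n-1}}$$
uniformly on $X$ as $\lambda\to+\infty$.
\end{lem}

\pf Orthonormalize $dz_1,\dots,dz_n$ on the chart. We get smooth $(1,0)$-forms $e_j$ with $dz_1=re_1$, $r>0$, and $\omega=\sum\theta_j$, where $\theta_j:=ie_j\wedge\overline e_j$. Put $\ell:=z_1+\overline z_1$ and
$$\psi:=(n-1)!\,\chi\,r^{-2}\,ie_2\wedge\overline e_3\wedge\theta_4\wedge\dots\wedge\theta_n,\qquad
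\psi_\lambda:=2\lambda^{-2}\operatorname{Re}\big(e^{i\lambda\ell}\psi\big),$$
extended by zero to $X$. Then, uniformly,
$$\ddb\psi_\lambda=-2\operatorname{Re}\big(e^{i\lambda\ell}r^2\theta_1\wedge\psi\big)+O(\lambda^{-1}).$$

To a real $(n-1,n-1)$-form $\Omega$ associate the Hermitian matrix $H$ defined by
$$\Omega\wedge ie_j\wedge\overline e_k=(n-1)!\,H_{jk}\,\theta_1\wedge\dots\wedge\theta_n.$$
The form $\Omega$ is positive definite exactly when $H$ is. In that case $\Omega=\eta^{n-1}$ with $(\eta^n/\omega^n)^{n-1}=\det H$.

For $\Omega=\omega^{n-1}+\ddb\psi_\lambda$, up to an error $O(\lambda^{-1})$, the diagonal entries of $H$ are $1$ and the only other nonzero entries are
$$H_{32}=\chi e^{i\lambda\ell},\qquad H_{23}=\chi e^{-i\lambda\ell}.$$
The eigenvalues of this matrix are $1+\chi,\,1-\chi,\,1,\dots,1$, whatever the phase. The lemma follows.\fin

\begin{cor}\label{small}
For each $\ep>0$ there is a metric $\omega$ with $\omega^{n-1}\in\gamma$ and $\omega^n<\ep\mu$ everywhere.
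\end{cor}

\pf Choose functions $\chi_1,\dots,\chi_N$ as in the lemma, such that at each point of $X$ one of them equals $1/2$. Choose $q$ with $(3/4)^{1/(n-1)}<q<1$. Starting from any metric in $\gamma$, apply the lemma with $\chi_1,\dots,\chi_N$ in turn, taking $\lambda$ large enough at each step. The class is unchanged, and the volume form is multiplied at every point by a factor less than $q$. It suffices to repeat this finitely many times.\fin

\begin{prop}\label{range}
Assume that $\gamma$ is a Gauduchon class, or that $\gamma$ is balanced and $X$ is K\"ahler. Then $(\star)_c$ is solvable for $0<c<L$, and is not solvable for $c>L$.
\end{prop}

\pf The second assertion is contained in Proposition \ref{dual}. Let $0<c<L$. Corollary \ref{small} and Proposition \ref{dual} give metrics $\eta_0,\eta_1$ with $\eta_i^{n-1}\in\gamma$ and $\eta_0^n<c\mu<\eta_1^n$. Consider the positive definite forms
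$$\Omega(t):=(1-t)\eta_0^{n-1}+t\eta_1^{n-1}\in\gamma,\qquad0\leq t\leq1.$$
By Lemma \ref{max}, the function $t\mapsto c(\Omega(t))$ is continuous, less than $c$ at $t=0$ and greater than $c$ at $t=1$. It therefore takes the value $c$. For that $t$, the metric given by Theorem \ref{STW} solves $(\star)_c$.\fin

This proves Theorem \ref{A} $(i)$.

\subsection{The extremal value.}

Let $\gamma$ be a Gauduchon class, and write $\Lambda:=\Lambda_\mu(\gamma)$. The closed positive currents with $T\cdot\gamma=1$ have bounded mass, so they form a weakly compact set. If $\Lambda<+\infty$, Lemma \ref{inf} shows that $I_\mu$ attains a positive maximum on this set. After rescaling we obtain a closed positive current $T$ with
\begin{equation}\label{ext}
T\cdot\gamma=\Lambda,\qquad I_\mu(T)=\Lambda^{1/n}.
\end{equation}
We call such a current \emph{optimal}.

Let us prove Theorem \ref{A} $(ii)$. Suppose that $\omega$ solves $(\star)_\Lambda$, and let $T$ be optimal. Both inequalities in (\ref{chain}) are then equalities. Hence $T_{sg}=0$, and $T=f\omega$ for a nonzero $L^1$ function $f\geq0$. Wedging $dT=0$ with $\omega^{n-2}$ gives
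$$df\wedge\omega^{n-1}=-f\,d\omega\wedge\omega^{n-2}.$$
So $df=f\vartheta$ for a smooth $1$-form $\vartheta$. It follows that $f$ is smooth, and that it vanishes nowhere since $X$ is connected. Thus $f\omega$ is a K\"ahler metric. A conformal class contains only one Gauduchon metric up to scale [Gau77], so $f$ is constant, and (\ref{ext}) gives $f=1$. Therefore $\omega=T$. This shows that $\omega$ is K\"ahler and that it is the only solution.

Conversely, suppose that $\gamma$ is a K\"ahler power. By Yau's theorem there is a K\"ahler metric $\omega$ with $\omega^{n-1}\in\gamma$ and $\omega^n=c\mu$ for some $c$. We have $c\leq\Lambda$ by $(i)$. Taking $T=\omega$ in the definition of $\Lambda$ gives $\Lambda\leq c$. So $\omega$ solves $(\star)_\Lambda$, and Theorem \ref{A} is proved.

\subsection{Manifolds in the class $\mathcal C$.}

\begin{prop}\label{LM}
If $X$ is in the class $\mathcal C$, then $\Lambda_\mu(\gamma)=\M(\gamma)<+\infty$ for every Gauduchon class $\gamma$ and every $\mu$.
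\end{prop}

\pf For a closed positive $T\in a$, H\"older's inequality gives
\begin{equation}\label{Hol}
I_\mu(T)\leq\Big(\int_XT_{ac}^n\Big)^{1/n}\leq\vol(a)^{1/n}.
\end{equation}
Hence $\Lambda_\mu(\gamma)\geq\M(\gamma)$.

Let $\pi:Y\to X$ be a modification with $Y$ K\"ahler. It is an isomorphism outside sets of measure zero, so pulling back and pushing forward closed positive currents does not change their absolutely continuous parts. In particular the push-forward of a K\"ahler form has a class of positive volume, and $\M(\gamma)$ is finite.

Now let $\vol(a)>0$. Pulling back currents shows that $\vol(\pi^*a)\geq\vol(a)$. Given $0<\ep<1$, choose a smooth volume form $\nu>0$ of mass one on $Y$ with $\nu\geq(1-\ep)\pi^*\mu$. Theorem \ref{vol} $(ii)$ gives a closed positive $S\in\pi^*a$ with $S_{ac}^n=\vol(\pi^*a)\nu$. Then $\pi_*S\in a$, and
$$I_\mu(\pi_*S)\geq\big((1-\ep)\vol(a)\big)^{1/n}.$$
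Letting $\ep\to0$ and varying $a$, we get $\Lambda_\mu(\gamma)\leq\M(\gamma)$.\fin

We can now prove Theorem \ref{C}. Replacing a balanced class by its image in Aeppli cohomology, we may assume that $\gamma$ is a Gauduchon class. Put $v:=\M(\gamma)$, let $T$ be optimal, and let $a$ be its class.

By (\ref{ext}) and (\ref{Hol}) we have $\vol(a)\geq v$. On the other hand $v=a\cdot\gamma\geq v^{(n-1)/n}\vol(a)^{1/n}$ by the definition of $\M$. So $\vol(a)=v$, and (\ref{Hol}) is a chain of equalities. The equality case of H\"older's inequality gives $T_{ac}^n=v\mu$ a.e.

Let $\omega$ solve $(\star)_c$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $T_{ac}$ with respect to $\omega$. Their product is $v/c\geq1$, and
$$\frac1n\int_X\sum_k\lambda_k\;\mu=\frac1c\int_XT_{ac}\wedge\omega^{n-1}\leq\frac vc.$$
Consequently
$$\int_X\sum_k(\lambda_k-1-\log\lambda_k)\,\mu\leq n\Big(\frac vc-1\Big).$$
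The function $\lambda-1-\log\lambda$ is nonnegative, and is bounded away from zero outside any neighbourhood of $1$. So all the $\lambda_k$ tend to $1$ in measure as $c\to v$. This proves Theorem \ref{C}.

\section{Volume in a balanced class.}

Until Section \ref{misc}, $X$ is K\"ahler and $\gamma$ is a balanced class. By the $\partial\db$-lemma we may identify Bott--Chern, Aeppli and Dolbeault cohomology. We put $v:=\M(\gamma)$ and use Theorem \ref{C} to fix a class $a$ with
$$a\cdot\gamma=\vol(a)=v.$$

\subsection{Approximation by K\"ahler powers.}

Theorem \ref{vol} $(iii)$ gives modifications $\pi_j:X_j\to X$ and decompositions
$$\pi_j^*a=\kappa_j+\{E_j\},\qquad v-\frac1j\leq\kappa_j^n\leq v,$$
with $\kappa_j$ K\"ahler and $E_j$ effective. Set $\gamma_j:=(\pi_j)_*\kappa_j^{n-1}$.

The next lemma is a form of the description of movable classes in [LX19]. We prove it directly, by the perturbation argument of Boucksom, Favre and Jonsson [BFJ09].

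\begin{lem}\label{conv}
The classes $\gamma_j$ converge to $\gamma$.
\end{lem}

\pf Let $b$ be a real $(1,1)$-class, and write $b=b_+-b_-$ with $b_\pm$ K\"ahler. We use the same letters for the pull-backs to $X_j$, which are nef.

Choose a K\"ahler class $h$ such that $h-a$ is K\"ahler. Then $\pi_j^*h-\kappa_j$ is pseudoeffective. So an intersection number of $\kappa_j,b_+,b_-$ can only increase when a factor $\kappa_j$ is replaced by $\pi_j^*h$. All these numbers are therefore bounded independently of $j$.

Let $t>0$ be small. Adding $[E_j]$ to a positive current and pushing forward, we see that $\vol(a+tb)\geq\vol(\kappa_j+tb)$. Theorem \ref{vol} $(iv)$, applied to $\kappa_j+tb_+$ and $tb_-$, now gives
\begin{align*}
\vol(a+tb)&\geq(\kappa_j+tb_+)^n-nt\,(\kappa_j+tb_+)^{n-1}\cdot b_-\\
&\geq v-\frac1j+nt\,b\cdot\gamma_j-Ct^2,
\end{align*}
with $C$ independent of $j$ and $t$. The definition of $\M$ gives in the other direction
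$$\vol(a+tb)\leq\frac{\big((a+tb)\cdot\gamma\big)^n}{v^{n-1}}\leq v+nt\,b\cdot\gamma+Ct^2.$$
Hence $n\,b\cdot(\gamma_j-\gamma)\leq1/(jt)+2Ct$. Letting $j\to\infty$ and then $t\to0$, we get $\limsup b\cdot(\gamma_j-\gamma)\leq0$. The same holds for $-b$, and the lemma follows by Poincar\'e duality.\fin

\subsection{An inequality for $\partial\db$-closed currents.}

Alessandrini and Bassanelli [AB95] proved the following. If $\pi:Y\to X$ is a modification of compact complex manifolds and $T$ is a positive $\partial\db$-closed $(1,1)$-current on $X$, then there is a positive $\partial\db$-closed $(1,1)$-current $T'$ on $Y$ with $\pi_*T'=T$ whose Aeppli class is $\pi^*\{T\}$. Toma [Tom10] used this to show that such a $T$ is nonnegative on movable classes. We need a sharp quantitative version of his observation.

\begin{prop}\label{pluri}
Every positive $\partial\db$-closed $(1,1)$-current $T$ on $X$ satisfies
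$$T\cdot\gamma\geq\M(\gamma)^{\frac{n-1}n}I_\mu(T).$$
\end{prop}

\pf Let $T_j$ be the pull-back of $T$ to $X_j$ just described. By Yau's theorem, $\kappa_j$ contains a K\"ahler form $\eta_j$ with
$$\eta_j^n\geq\Big(1-\frac1j\Big)\,\kappa_j^n\;\pi_j^*\mu.$$
On the open set of full measure where $\pi_j$ is an isomorphism, $T_j$ coincides with $T$. Applying (\ref{AG}) on this set, we get
$$T\cdot\gamma_j=\int_{X_j}T_j\wedge\eta_j^{n-1}\geq\Big(\Big(1-\frac1j\Big)\kappa_j^n\Big)^{\frac{n-1}n}I_\mu(T).$$
The result follows from Lemma \ref{conv} as $j\to\infty$.\fin

We can now prove Theorem \ref{B}. Let $L$ be the number (\ref{L}) attached to the balanced class $\gamma$. Proposition \ref{pluri} says that $L\geq\M(\gamma)$. Closed currents are $\partial\db$-closed, so $L\leq\Lambda_\mu(\gamma)=\M(\gamma)$. Thus $L=\M(\gamma)$, and Proposition \ref{range} settles every $c\neq\M(\gamma)$.

A balanced solution for $c=\M(\gamma)$ is also a solution in the Aeppli class, so it is K\"ahler by Theorem \ref{A} $(ii)$. Conversely, if $\gamma$ is a K\"ahler power, the metric given by Yau's theorem is a balanced solution, and we have seen that its constant is $\Lambda_\mu(\gamma)$.

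Every balanced metric in $\gamma$ solves $(\star)_c$ for its own normalized volume form, and $\M(\gamma)$ does not depend on $\mu$. This gives the formula for the supremum.

Finally, let $\gamma=b^{n-1}$ with $b$ nef. Then $b$ is a nonzero pseudoeffective class, so $\vol(b)=b^n=b\cdot\gamma>0$. Hence $\M(\gamma)\leq b^n$. For $h$ K\"ahler, $\ep>0$ and $T$ closed and positive, Yau's theorem and (\ref{chain}) give
$$T\cdot(b+\ep h)^{n-1}\geq\big((b+\ep h)^n\big)^{\frac{n-1}n}I_\mu(T).$$
Letting $\ep\to0$ we get $\M(\gamma)=\Lambda_\mu(\gamma)\geq b^n$. The proof of Theorem \ref{B} is complete.

\subsection{Miscellaneous}\label{misc}

\subsubsection{Bimeromorphic Calabi--Yau manifolds}

Let $X$ be a compact K\"ahler manifold with a nowhere vanishing holomorphic $n$-form $\Theta$, and take $\mu$ proportional to $i^{n^2}\Theta\wedge\overline\Theta$. The solutions of $(\star)_c$ then have zero Chern--Ricci form.

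\begin{cor}
Let $\phi:X\dashrightarrow X^+$ be a bimeromorphic map between compact K\"ahler manifolds of dimension $n\geq3$ with trivial canonical bundles. Let $\omega_+$ be a Ricci-flat K\"ahler metric on $X^+$, and put $v:=\int_{X^+}\omega_+^n$. There is a balanced class $\gamma$ on $X$ such that:

\noindent $(i)$ for each $0<c<v$, it contains $\omega_c^{n-1}$ for a Chern--Ricci-flat balanced metric $\omega_c$ with $\int_X\omega_c^n=c$;

\noindent $(ii)$ any such metrics $\omega_c$ converge in measure to $\phi^*\omega_+$ as $c\to v$.
\end{cor}

\pf Resolve $\phi$ by modifications $p:W\to X$ and $q:W\to X^+$ with $W$ K\"ahler. The holomorphic volume forms of $X$ and $X^+$ pull back to proportional forms on $W$. So $p$ and $q$ have the same exceptional divisors, and $(\phi^*\omega_+)^n=v\mu$ on the open set $U$ where $\phi$ is an isomorphism. The complement of $U$ has codimension at least two.

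Let $\gamma$ be the class of $p_*q^*\omega_+^{n-1}$. For a closed positive $(1,1)$-current $S$ on $X$ we have
$$S\cdot\gamma=\int_Wp^*S\wedge q^*\omega_+^{n-1}\geq\int_US\wedge\phi^*\omega_+^{n-1}\geq v^{\frac{n-1}n}I_\mu(S).$$
A nonzero $S$ cannot be supported in codimension two, so the integral over $U$ is then positive. Thus $\gamma$ is interior to the dual of the pseudoeffective cone. By [Tos26] this dual cone is the closure of the open convex cone of balanced classes, so $\gamma$ is balanced. The same display shows that $\Lambda_\mu(\gamma)\geq v$.

Now take $T:=p_*q^*\omega_+$. Then $T_{ac}=\phi^*\omega_+$ and $I_\mu(T)=v^{1/n}$. The difference $p^*T-q^*\omega_+$ is a real combination of exceptional divisors, on which $q^*\omega_+^{n-1}$ vanishes. Hence $T\cdot\gamma=v$. So $\M(\gamma)=\Lambda_\mu(\gamma)=v$, and $T$ is optimal. Now $(i)$ follows from Theorem \ref{B}, and $(ii)$ from the proof of Theorem \ref{C}.\fin

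\subsubsection{The non-K\"ahler case}\label{nonK}

The number $\Lambda_\mu(\gamma)$ is infinite exactly when every closed positive $(1,1)$-current on $X$ satisfies $T_{ac}^n=0$ a.e. In that case Theorem \ref{A} shows that every smooth positive volume form, with no rescaling, is the volume form of a metric in any given Gauduchon class.

The Hopf manifold $(\mathbf C^n\setminus\{0\})/(z\sim2z)$ is an example. The pull-back $\beta$ of the Fubini--Study form of $\mathbf P^{n-1}$ is exact, semipositive and of rank $n-1$. So $T\wedge\beta^{n-1}=0$ for every closed positive $T$, and $T_{ac}$ is degenerate almost everywhere.

For a balanced class on an arbitrary compact complex manifold, Proposition \ref{dual} and Corollary \ref{small} remain valid. They determine the best constant in the inequality $\omega^n\geq c\mu$, and they give metrics with arbitrarily small volume form. We do not solve the equation $(\star)_c$ in that generality, because the forms $P(u)$ need not be closed when $\alpha$ is not K\"ahler.

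\section{References.}
\begin{itemize}
\item{\bf [AB95]} Alessandrini, L.; Bassanelli, G. --- {\sl Modifications of compact balanced manifolds}, C. R. Acad. Sci. Paris S\'er. I {\bf 320} (1995), 1517--1522.

\item{\bf [Bou02]} Boucksom, S. --- {\sl On the volume of a line bundle}, Internat. J. Math. {\bf 13} (2002), 1043--1063.

\item{\bf [BFJ09]} Boucksom, S.; Favre, C.; Jonsson, M. --- {\sl Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. {\bf 18} (2009), 279--308.

\item{\bf [DR16]} De Philippis, G.; Rindler, F. --- {\sl On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. {\bf 184} (2016), 1017--1039.

\item{\bf [FWW10]} Fu, J.; Wang, Z.; Wu, D. --- {\sl Form-type Calabi--Yau equations}, Math. Res. Lett. {\bf 17} (2010), 887--903.

\item{\bf [FX14]} Fu, J.; Xiao, J. --- {\sl Relations between the K\"ahler cone and the balanced cone of a K\"ahler manifold}, Adv. Math. {\bf 263} (2014), 230--252.

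\item{\bf [Gau77]} Gauduchon, P. --- {\sl Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris S\'er. A {\bf 285} (1977), 387--390.

\item{\bf [GS64]} Goffman, C.; Serrin, J. --- {\sl Sublinear functions of measures and variational integrals}, Duke Math. J. {\bf 31} (1964), 159--178.

\item{\bf [Lam99]} Lamari, A. --- {\sl Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier {\bf 49} (1999), 263--285.

\item{\bf [LX19]} Lehmann, B.; Xiao, J. --- {\sl Positivity functions for curves on algebraic varieties}, Algebra Number Theory {\bf 13} (2019), 1243--1279.

\item{\bf [Mic82]} Michelsohn, M.-L. --- {\sl On the existence of special metrics in complex geometry}, Acta Math. {\bf 149} (1982), 261--295.

\item{\bf [STW17]} Sz\'ekelyhidi, G.; Tosatti, V.; Weinkove, B. --- {\sl Gauduchon metrics with prescribed volume form}, Acta Math. {\bf 219} (2017), 181--211.

\item{\bf [Tom10]} Toma, M. --- {\sl A note on the cone of mobile curves}, C. R. Math. Acad. Sci. Paris {\bf 348} (2010), 71--73.

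\item{\bf [Tos26]} Tosatti, V. --- {\sl Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153 (2026).

\item{\bf [TW17]} Tosatti, V.; Weinkove, B. --- {\sl The Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. {\bf 30} (2017), 311--346.

\item{\bf [WN19]} Witt Nystr\"om, D. --- {\sl Duality between the pseudoeffective and the movable cone on a projective manifold}, with an appendix by S. Boucksom, J. Amer. Math. Soc. {\bf 32} (2019), 675--689.

\item{\bf [Xia17]} Xiao, J. --- {\sl Characterizing volume via cone duality}, Math. Ann. {\bf 369} (2017), 1527--1555.

\item{\bf [Yau78]} Yau, S.-T. --- {\sl On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.
\end{itemize}
\end{document}
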